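\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the limit laws for polynomials\\
with only unit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang and Zacharovas proved that random variables whose generating
polynomials have only roots of modulus one are asymptotically normal
exactly when their standardized fourth moments tend to $3$, and
asymptotically Bernoulli exactly when these moments tend to $1$. We
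deduce their theorem from one application of Taylor's formula on the
real line. Such a variable is formally a sum of Bernoulli variables
whose success probabilities are complex numbers of real part $1/2$.
This forces the fourth derivative of its cumulant generating function
to be bounded everywhere by five times its absolute value at the
origin. The proof uses no theory of entire functions, no infinite
product and no pairing of roots, and it treats even and odd degrees
together. The same Bernoulli factors also lead quickly to the product
formula for the general limit law.
\end{abstract}

\section{Introduction}

Knowing where the roots of a generating polynomial lie is often enough
to determine the limiting shape of its coefficients. The best-known
instance is that of real roots. A probability generating function then
splits into factors $1-p+pz$ with $0\le p\le 1$, the random variable is
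a sum of independent Bernoulli variables, and a diverging variance
guarantees a central limit theorem; see \cite{harper67} and the survey
by \cite{pitman97}.

This paper concerns \emph{root-unitary} polynomials, by which we mean
nonconstant polynomials whose roots all have modulus one. They occur
in rank statistics, in $q$-enumeration and in the Lee--Yang theory of
the Ising model; many examples are collected in \cite{hwang15} and
\cite{billey24}. For this class the deciding quantity is the fourth
moment. We write $X^*:=(X-\E(X))/\sqrt{\V(X)}$ for the standardization
of a random variable $X$.

\begin{thm}[\citealp{hwang15}]\label{main}
Suppose that $\E(z^{X_n})$ is a root-unitary polynomial for each
$n\ge1$, and put $m_n:=\E\bigl((X_n^*)^4\bigr)$.
\begin{description}
\item[--] (Range of the fourth moment) For every $n$, we have
$1\le m_n<3$.
\item[--] (Normal limit) $X_n^*$ tends in distribution to
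$\mathscr{N}(0,1)$ if and only if $m_n\to3$. In that case every moment
of $X_n^*$ tends to the corresponding normal moment.
\item[--] (Bernoulli limit) $X_n^*$ tends in distribution to the
uniform law on $\{-1,1\}$ if and only if $m_n\to1$.
\end{description}
\end{thm}

In the original statement the $n$-th polynomial has degree $n$; here
the degrees are arbitrary. We obtain the theorem from the inequality
\begin{align}\label{key}
    \left|\log\E(e^{sX^*})-\frac{s^2}2\right|
    \le\frac5{24}\Bigl(3-\E\bigl((X^*)^4\bigr)\Bigr)s^4
    \qquad(s\in\mathbb{R}),
\end{align}
which holds whenever $\E(z^X)$ is root-unitary. To prove it, we keep
the factors $1-p+pz$ of the real-rooted case, although $p$ is now
complex. The unit circle corresponds to the line $\re p=\frac12$. On
that line the formal variance $p(1-p)$ is real and at least $\frac14$,
and \emph{exponential tilting cannot increase its modulus}. These two
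facts bound the remainder in Taylor's formula by a multiple of the
fourth cumulant.

As an illustration, let $X$ count the inversions of a random
permutation of $N\ge2$ elements. It is a sum of independent uniform
variables on $\{0,\dots,k-1\}$, $1\le k\le N$, with variances
$(k^2-1)/12$ and fourth cumulants $-(k^4-1)/120$. The right-hand side
of \eqref{key} is therefore $O(s^4/N)$. At the other extreme,
$\E(z^{X_n})=(1+z^n)/2$ gives $m_n=1$ for all $n$.

Several routes to the normal limit law are already known.
\cite{hwang15} pair conjugate roots when the degree is even. They
derive a local expansion of the moment generating function and a
separate global bound, and then transfer the results to odd degrees.
\cite{rednoss24} prove the sufficiency part with a Berry--Esseen bound.
They differentiate root by root, as we do, and their formulas for the
variance and the fourth cumulant are equivalent to those in
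Lemma~\ref{cumulants}. Because they work with the characteristic
function, they must stay inside a root-free arc, estimate its length by
the fourth cumulant, and apply the Stein--Tikhomirov method. Expansions
of the cumulant generating function in terms of the roots also underlie
the central limit theorems of \cite{lebowitz16} and \cite{michelen19}
for general zero-free regions.

The shortest earlier route that we know goes through \cite{newman75},
who studied moment generating functions with only imaginary zeros; see
also \citet[Section~4]{bobkov23}. Applied to $X^*$, his results give
\begin{align}\label{newman}
    0\le\frac{s^2}2-\log\E(e^{sX^*})
    \le\frac1{24}\Bigl(3-\E\bigl((X^*)^4\bigr)\Bigr)s^4
    \qquad(s\in\mathbb{R}).
\end{align}
Thus \eqref{key} is a weak form of Newman's inequality, and our
contribution is its proof. Newman's argument, which covers a wider
class of laws, rests on Hadamard's factorization theorem: the moment
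generating function is expanded as a product over its infinitely many
zeros. The argument below needs neither that theorem nor a substitute
such as Euler's product for the sine. It differentiates a finite sum
three times and uses $|z|\ge\re z$.

Hwang and Zacharovas also found the form of all other limit laws. We
include a short proof of this second result, on which the first does
not depend.

\begin{thm}[\citealp{hwang15}]\label{product}
Suppose that each $\E(z^{X_n})$ is a root-unitary polynomial and that
$X_n^*$ tends in distribution to $Y$. Then there are nonnegative
numbers $q,q_1,q_2,\dots$ with sum $1$ such that
\begin{align}\label{prod-limit}
    \E(e^{sY})=e^{qs^2/2}\prod_{k\ge1}\left(1+\frac{q_k}2\,s^2\right)
    \qquad(s\in\mathbb{C}).
\end{align}
\end{thm}

Section~\ref{sec-main} contains the whole proof of Theorem~\ref{main},
and Section~\ref{sec-product} that of Theorem~\ref{product}.

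\section{Cumulants and the two extremal limit laws}\label{sec-main}

Let $P(z)=\E(z^X)$ be root-unitary of degree $d$, with roots
$\rho_1,\dots,\rho_d$ listed with multiplicity. Since $P(1)=1$, no root
equals $1$, and
\begin{align}\label{factors}
    P(z)=\prod_{1\le j\le d}\frac{z-\rho_j}{1-\rho_j}
    =\prod_{1\le j\le d}(1-p_j+p_jz),
    \qquad p_j:=\frac1{1-\rho_j}.
\end{align}
From $\overline{\rho_j}=1/\rho_j$ we get $\overline{p_j}=1-p_j$. Hence
\begin{align}\label{half}
    \re p_j=\tfrac12,\qquad
    w_j:=p_j(1-p_j)=|p_j|^2\ge\tfrac14.
\end{align}
For real $s$, the number $D_j(s):=p_je^{s/2}+(1-p_j)e^{-s/2}$ therefore
satisfies
\begin{align}\label{cosh}
    |D_j(s)|\ge\re D_j(s)=\cosh(s/2)\ge1.
\end{align}

\subsection{The first four cumulants}

Consider the real function $K(s):=\log\E(e^{sX})=\log P(e^s)$ on
$\mathbb{R}$. Its derivatives $\kappa_m:=K^{(m)}(0)$ are the cumulants
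of $X$. In particular, $\kappa_1=\E(X)$, $\kappa_2=\V(X)=:\sigma^2$ and
$\kappa_4=\E\bigl((X-\kappa_1)^4\bigr)-3\sigma^4$. Define the tilted
success probabilities and variances by
\[
    f_j(s):=\frac{p_je^s}{1-p_j+p_je^s},\qquad
    v_j(s):=f_j(s)\bigl(1-f_j(s)\bigr)=\frac{w_j}{D_j(s)^2};
\]
the denominators do not vanish, by \eqref{cosh}. We have $f_j'=v_j$,
$v_j'=v_j(1-2f_j)$ and $(1-2f_j)^2=1-4v_j$. So \eqref{factors} gives,
exactly as for a sum of ordinary Bernoulli variables,
\begin{align}\label{derivatives}
    K'=\sum_j f_j,\quad
    K''=\sum_j v_j,\quad
    K'''=\sum_j v_j(1-2f_j),\quad
    K^{(4)}=\sum_j(v_j-6v_j^2).
\end{align}

\begin{lem}\label{cumulants}
We have $\kappa_1=d/2$, $\kappa_3=0$,
\[
    \sigma^2=\sum_{1\le j\le d}w_j>0\quad\text{and}\quad
    -\kappa_4=\sum_{1\le j\le d}(6w_j^2-w_j)
    \ge2\sum_{1\le j\le d}w_j^2>0.
\]
\end{lem}
\begin{proof}
Put $s=0$ in \eqref{derivatives}, so that $f_j=p_j$ and $v_j=w_j$, and
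take real parts using \eqref{half}. The lower bound for $-\kappa_4$
holds because $w_j\le4w_j^2$.
\end{proof}

The first part of Theorem~\ref{main} follows, since
\begin{align}\label{range}
    3-\E\bigl((X^*)^4\bigr)=-\frac{\kappa_4}{\sigma^4}>0,\qquad
    \E\bigl((X^*)^4\bigr)-1=\E\Bigl(\bigl((X^*)^2-1\bigr)^2\Bigr)\ge0.
\end{align}

\subsection{A global estimate for the moment generating function}

\begin{lem}\label{estimate}
For all real $s$, we have $|K^{(4)}(s)|\le5|\kappa_4|$, and
\eqref{key} holds.
\end{lem}
\begin{proof}
By \eqref{cosh}, $|v_j(s)|\le w_j$. Then \eqref{derivatives}, the bound
$w_j\le4w_j^2$ and Lemma~\ref{cumulants} yield
\[
    |K^{(4)}(s)|\le\sum_{1\le j\le d}(w_j+6w_j^2)
    \le10\sum_{1\le j\le d}w_j^2\le5|\kappa_4|.
\]
As $\kappa_3=0$, Taylor's formula provides a real $\xi$ with
\[
    \log\E(e^{sX^*})=K\Bigl(\frac s\sigma\Bigr)-\frac{\kappa_1s}\sigma
    =\frac{s^2}2+\frac{K^{(4)}(\xi)}{24\sigma^4}\,s^4.
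\]
By the first identity in \eqref{range}, this proves \eqref{key}.
\end{proof}

To pass to the limit, we use two textbook facts about real random
variables.
\begin{description}
\item[(A)] If $\E(e^{sY_n})\to\E(e^{sY})<\infty$ for every real $s$,
then $Y_n\to Y$ in distribution \citep{curtiss42}.
\item[(B)] If $Y_n\to Y$ in distribution, $g$ is a continuous real
function and $\sup_n\E(g(Y_n)^2)<\infty$, then $g(Y)$ is integrable and
$\E(g(Y_n))\to\E(g(Y))$ \citep[Section~25]{billingsley95}.
\end{description}
From now on, $X_n$ and $m_n$ are as in Theorem~\ref{main}.

\begin{cor}\label{moments}
If $X_n^*\to Y$ in distribution, then all moments of $X_n^*$ tend to
those of $Y$, and $\E(e^{sX_n^*})\to\E(e^{sY})<\infty$ for every real
$s$.
\end{cor}
\begin{proof}
By \eqref{key}, $\E(e^{sX_n^*})\le e^{s^2/2+s^4}$ for all $n$ and all
real $s$. Hence (B) applies to $g(x)=e^{sx}$. It also applies to
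$g(x)=x^k$, because $x^{2k}\le(2k)!\cosh x$.
\end{proof}

\subsection{Normal limit law}

If $m_n\to3$, then $\E(e^{sX_n^*})\to e^{s^2/2}$ for every real $s$ by
\eqref{key}, and $X_n^*\to\mathscr{N}(0,1)$ in distribution by (A).
Conversely, if $X_n^*\to\mathscr{N}(0,1)$ in distribution, then all
moments converge to the normal ones by Corollary~\ref{moments}. In
particular, $m_n\to3$.

\subsection{Bernoulli limit law}

If $X_n^*$ tends in distribution to the uniform law on $\{-1,1\}$, then
$m_n\to1$ by Corollary~\ref{moments}. For the converse we use, as
\cite{hwang15} do, the second identity in \eqref{range}. Assume that
$m_n\to1$. Let $\varepsilon_n:=1$ if $X_n^*\ge0$ and
$\varepsilon_n:=-1$ otherwise. Then
$|X_n^*-\varepsilon_n|=\bigl||X_n^*|-1\bigr|\le|(X_n^*)^2-1|$, so that
\[
    \E\bigl((X_n^*-\varepsilon_n)^2\bigr)\le m_n-1\to0.
\]
Since $\E(X_n^*)=0$, we get $\E(\varepsilon_n)\to0$, that is,
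$\mathbb{P}(\varepsilon_n=1)\to\frac12$. Thus $\varepsilon_n$, and with
it $X_n^*$, tends in distribution to the uniform law on $\{-1,1\}$.
Theorem~\ref{main} is proved. \qed

\begin{rem}
The constant in \eqref{key} plays no role above, but the method also
gives Newman's. Fix $j$ and $s$, drop the index, and put
$r:=|D(s)|^2\ge1$. Then
\[
    r\,|1-2f|^2=|pe^{s/2}-\overline{p}e^{-s/2}|^2
    =r-4\re(p^2)=r+4w-2.
\]
Since $(6w-1)(r+1)\ge1$, it follows that
\[
    |v-6v^2|=|v(1-2f)^2-2v^2|\le\frac{w(r+6w-2)}{r^2}\le w(6w-1).
\]
Hence $|K^{(4)}|\le|\kappa_4|$. Also $K''\le\sigma^2$, because
$|v_j|\le w_j$. Taylor's formula turns these two bounds into
\eqref{newman}.
\end{rem}

\section{The product formula for general limit laws}\label{sec-product}

We now prove Theorem~\ref{product}. The finite product \eqref{finite}
below is the one used by \cite{hwang15}. We reach it for all degrees by
a change of scale, and we replace their analysis of the cumulants of
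all orders by a standard diagonal argument.

\subsection{A finite product}

Replace $X_n$ by $2nX_n$. This leaves $X_n^*$ unchanged, and the
standard deviation now satisfies $\sigma_n\ge n$, by \eqref{half} and
Lemma~\ref{cumulants}. The generating polynomial $P_n(z)$ becomes
$P_n(z^{2n})$, which is again root-unitary and equals $1$ at $z=\pm1$.
Its roots are therefore non-real and fall into conjugate pairs.

In the notation of Section~\ref{sec-main}, \eqref{factors} reads
$\E(e^{s(X-d/2)})=\prod_jD_j(s)$. For real $s$, conjugate roots have
the same $w_j$ and conjugate values of $D_j(s)$, so each pair
contributes
\[
    |D_j(s)|^2=\cosh^2(s/2)+4(\im p_j)^2\sinh^2(s/2)
    =1+4w_j\sinh^2(s/2).
\]
List the numbers $2w_j/\sigma_n^2$, one for each pair, as
$q_{n,1}\ge q_{n,2}\ge\cdots$, and continue the list with zeros. By
Lemma~\ref{cumulants}, $\sum_kq_{n,k}=1$, whence $q_{n,k}\le1/k$. For
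each real $s$, we obtain
\begin{align}\label{finite}
    \E(e^{sX_n^*})=\prod_{k\ge1}(1+q_{n,k}u_n),\qquad
    u_n:=2\sigma_n^2\sinh^2\Bigl(\frac s{2\sigma_n}\Bigr)
    \to\frac{s^2}2.
\end{align}

\subsection{Proof of Theorem~\ref{product}}

Choose a subsequence along which $q_{n,k}$ has a limit $q_k\ge0$ for
every $k$. By Fatou's lemma, $q:=1-\sum_kq_k\ge0$. Write
\eqref{finite} as
\[
    \log\E(e^{sX_n^*})
    =u_n-\sum_{k\ge1}\bigl(q_{n,k}u_n-\log(1+q_{n,k}u_n)\bigr).
\]
The $k$-th summand lies between $0$ and $u_n^2/(2k^2)$, and the
sequence $u_n$ is bounded. Corollary~\ref{moments} on the left and
dominated convergence on the right give
\begin{align*}
    \log\E(e^{sY})
    &=\frac{s^2}2-\sum_{k\ge1}\left(\frac{q_k}2\,s^2
    -\log\Bigl(1+\frac{q_k}2\,s^2\Bigr)\right)\\
    &=\frac q2\,s^2+\sum_{k\ge1}\log\Bigl(1+\frac{q_k}2\,s^2\Bigr).
\end{align*}
This is \eqref{prod-limit} for real $s$. Both sides of
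\eqref{prod-limit} are entire, the left because $\E(e^{sY})$ is finite
for all real $s$ and the right because $\sum_kq_k\le1$. The identity
therefore holds for all complex $s$. \qed

\begin{thebibliography}{99}

\bibitem[Billey and Swanson(2024)]{billey24}
Billey, S.~C. and Swanson, J.~P. (2024).
Cyclotomic generating functions.
\emph{Electron. J. Combin.}, 31, Paper No.~4.4.

\bibitem[Billingsley(1995)]{billingsley95}
Billingsley, P. (1995).
\emph{Probability and Measure}. Wiley, New York, third edition.

\bibitem[Bobkov et~al.(2023)]{bobkov23}
Bobkov, S.~G., Chistyakov, G.~P., and G\"otze, F. (2023).
Strictly subgaussian probability distributions. arXiv:2308.01749.

\bibitem[Curtiss(1942)]{curtiss42}
Curtiss, J.~H. (1942).
A note on the theory of moment generating functions.
\emph{Ann. Math. Statist.}, 13:430--433.

\bibitem[Harper(1967)]{harper67}
Harper, L.~H. (1967).
Stirling behavior is asymptotically normal.
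\emph{Ann. Math. Statist.}, 38:410--414.

\bibitem[Hwang and Zacharovas(2015)]{hwang15}
Hwang, H.-K. and Zacharovas, V. (2015).
Limit distribution of the coefficients of polynomials with only unit
roots. \emph{Random Structures Algorithms}, 46:707--738.
Preprint (2013): \emph{Limit laws of the coefficients of polynomials
with only unit roots}, arXiv:1301.2021.

\bibitem[Lebowitz et~al.(2016)]{lebowitz16}
Lebowitz, J.~L., Pittel, B., Ruelle, D., and Speer, E.~R. (2016).
Central limit theorems, Lee--Yang zeros, and graph-counting
polynomials. \emph{J. Combin. Theory Ser. A}, 141:147--183.

\bibitem[Michelen and Sahasrabudhe(2019)]{michelen19}
Michelen, M. and Sahasrabudhe, J. (2019).
Central limit theorems and the geometry of polynomials.
arXiv:1908.09020; \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1530.

\bibitem[Newman(1975)]{newman75}
Newman, C.~M. (1975).
Inequalities for Ising models and field theories which obey the
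Lee--Yang theorem. \emph{Comm. Math. Phys.}, 41:1--9.

\bibitem[Pitman(1997)]{pitman97}
Pitman, J. (1997).
Probabilistic bounds on the coefficients of polynomials with only real
zeros. \emph{J. Combin. Theory Ser. A}, 77:279--303.

\bibitem[Redno{\ss} and Th\"ale(2024)]{rednoss24}
Redno{\ss}, B. and Th\"ale, C. (2024).
Quantification of the fourth moment theorem for cyclotomic generating
functions. arXiv:2401.09418.

\end{thebibliography}
\end{document}
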